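# The exact minimax rate for the latent density of a factor model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n$ samples from a $D$-dimensional factor model with unknown loadings and unknown Gaussian noise variances. The $d$ latent factors have an unknown density of Sobolev smoothness $\beta$. For every $d\ge1$ and $\beta>0$, with no relation assumed between $n$ and $D$, we show that the minimax squared $L^2$ risk for this density, modulo rotation, has order
$$\Big\{D\log\Big(1+\frac{n^{2/(2\beta+d)}}{D}\Big)\Big\}^{-\beta}+\Big(\frac{\log n}{n}\Big)^{\beta}.$$
One estimator attains this rate without knowing $\beta$. This closes the gaps between the upper and lower bounds of Chakraborty and Dunson for the latent density. We also find the exact rate of their estimator FADE, and show that FADE is optimal among estimators based on the Gram matrix of the data.

## 1. The problem and previous results

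We observe independent vectors
$$Y_i=\Lambda\eta_i+\epsilon_i\in\mathbb R^D,\qquad \eta_i\sim g,\qquad \epsilon_i\sim N(0,\Sigma),\qquad i=1,\dots,n,$$
where $\eta_i\in\mathbb R^d$ is independent of $\epsilon_i$ and $\Sigma$ is diagonal. The density $g$ is *standardized*: it has mean $0$ and covariance $I_d$. The dimension $d$ is fixed and known, while $g,\Lambda,\Sigma$ are unknown.

For an invertible matrix $A$, write $f_A(x)=|\det A|^{-1}f(A^{-1}x)$. Thus $g_A$ is the density of $A\eta$. The loss is the square of
$$d_{\mathcal O}(\hat g,g)=\min_{R\in\mathcal O(d)}\|\hat g-g_R\|_2 .$$
Let $\mathcal Ff(t)=\int e^{it\cdot x}f(x)\,dx$ and $\|f\|_{H^\beta}^2=\int(1+|t|^2)^\beta|\mathcal Ff(t)|^2dt$. Put
$$N=n^{2/(2\beta+d)} .$$
If the $\eta_i$ were observed, the minimax rate over an $H^\beta$ ball would be the *oracle rate* $N^{-\beta}$.

Let $\mathbf Y$ be the $n\times D$ data matrix. Let $\hat\eta_i^\top$ be the rows of $\sqrt n$ times the matrix of its top $d$ left singular vectors. Chakraborty and Dunson [1] introduced the estimator FADE,
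$$\hat g_h(x)=\frac1n\sum_{i=1}^nK_h(x-\hat\eta_i),\qquad K_h=h^{-d}K(\cdot/h).$$
To our knowledge, their results are the best known for this problem.

* **Lower bound.** The minimax risk is at least of order $N^{-\beta}+(D\log n)^{-\beta}$. So the oracle rate requires $D\gtrsim N/\log n$.
* **Upper bound for $d\ge3$.** Under mild growth conditions, FADE attains the oracle rate if $D\gtrsim D_c$, where
$$D_c=Nn^{\beta/(2\beta+d)}\quad(\beta>d),\qquad D_c=Nn^{1/3}\log n\quad(\beta\le d).$$
For smaller $D$ their bounds are $D^{-2\beta/(\beta+2)}$ and $(\log n/D)^{6\beta/(2\beta+d+6)}$, respectively.
* **Upper bound for $d\le 2$.** However large $D$ is, their bound exceeds the oracle rate. The excess is logarithmic if $d=2$ and $\beta\ge1/2$, and polynomial otherwise.

They leave open the optimal rate for $D\ll D_c$, and whether the losses for $d\le2$ are real.

Deconvolution with a *known* noise law is classical [2, 3]. The univariate case with known, vanishing noise was studied by Fan [4] and Delaigle [5], and under Wasserstein loss by Durot and Mukherjee [6]. In particular, [4] shows that known noise of the order of the bandwidth is harmless. Here the projection onto the factors, the noise covariance and the scale of the factors must all be learned.

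## 2. New results

Let $\phi$ be the standard Gaussian density on $\mathbb R^d$. Fix $\beta>0$, $L>\|\phi\|_{H^\beta}$ and $\kappa\ge2$. Among standardized densities with $\|g\|_{H^\beta}\le L$, define
$$\mathcal G^-=\{g:\ \phi/2\le g\le3\phi/2\},\qquad \mathcal G^+=\{g:\ \mathbb E_g e^{a|\eta|^2}\le2\}.$$
Here $a>0$ is any constant small enough that $\mathcal G^-\subset\mathcal G^+$. Let $\mathcal G$ be any class with $\mathcal G^-\subset\mathcal G\subset\mathcal G^+$. This covers both the sub-Gaussian class and the Gaussian-envelope class of [1], when their constants are large enough.

For $\ell\in[3d,\infty]$, which may depend on $D$, let $\Theta_\ell$ be the set of triples $(g,\Lambda,\Sigma)$ with
$$g\in\mathcal G,\qquad \kappa^{-1}DI\preceq\Lambda^\top\Lambda\preceq\kappa DI,\qquad \kappa^{-1}I\preceq\Sigma\preceq\kappa I,\qquad\max_j|\lambda_j|^2\le\ell,$$
where $\lambda_j^\top$ is row $j$ of $\Lambda$. Define
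$$\mathfrak R(\ell)=\inf_{\hat g}\sup_{\Theta_\ell}\mathbb E\,d_{\mathcal O}^2(\hat g,g).$$
The minimax problem of [1] is the case of bounded $\ell$.

All statements hold for $n\ge n_0$ and $D\ge D_0$. These thresholds and all implicit constants depend only on $d,\beta,L,a,\kappa$, and on the kernel where one appears.

**Theorem 1 (minimax rate).** *Let $\tau=D\log(1+N/D)$. If $3d\le\ell\le D/(48d\kappa)$, then*
$$\mathfrak R(\ell)\asymp\tau^{-\beta}+\Big(\frac{\log n}{n}\Big)^\beta .$$
*The upper bound is attained by an estimator that uses only the data, $d$ and $\kappa$.*

The second term matters only when $d=1$ and $\beta\le1/2$. It is the cost of not knowing the scale of the factor.

**Theorem 2 (FADE).** *Let $K\in L^1$ be radial, with $K,\nabla K\in L^2$ and $|\mathcal FK(t)-1|\le C_K|t|^\beta$. For $0<h\le1$, uniformly over $\Theta_\infty$,*
$$\mathbb E\,d_{\mathcal O}^2(\hat g_h,g)\lesssim h^{2\beta}+\frac1{nh^d}\Big(1+\frac1{Dh^2}+\frac1{nh^2}\Big)+D^{-(\beta\wedge2)}+\Big(\frac{\log n}n\Big)^\beta .$$
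*In particular, for $h=\min(N,D,n)^{-1/2}$ the risk is at most of order*
$$s_{n,D}:=N^{-\beta}+D^{-(\beta\wedge2)}+\Big(\frac{\log n}n\Big)^\beta .$$

Every kernel allowed in [1] satisfies these conditions.

Let $\mathfrak R^{\rm Gram}(\ell)$ be the minimax risk among estimators that depend on the data only through $\mathbf Y\mathbf Y^\top$. These include FADE with any bandwidth chosen from the scores $\hat\eta_i$, and any other density estimator fitted to those scores.

**Theorem 3 (sharpness of Theorem 2).** *For every $\ell\in[3d,\infty]$ we have $\mathfrak R^{\rm Gram}(\ell)\asymp s_{n,D}$. Also $\mathfrak R(\infty)\asymp s_{n,D}$, so FADE is minimax among all estimators when the rows of $\Lambda$ are unrestricted.*

For bounded $\ell$, the theorems determine exactly when the oracle rate is attainable.

| | Known from [1] | This paper |
|---|---|---|
| Some estimator | only if $D\gtrsim N/\log n$; if $d\ge3$ and $D\gtrsim D_c$ | if and only if $2\beta+d>2$ and $D\gtrsim N$ |
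| FADE | if $d\ge3$ and $D\gtrsim D_c$ | if and only if $2\beta+d>2$ and $D\gtrsim N^{\max(1,\beta/2)}$ |

For $d\ge3$, the true threshold $N$ is smaller than $D_c$ by a factor of at least $n^{1/3}$. For example, take $d=3$ and $\beta=4$. Then $D_c=n^{6/11}$, FADE needs $D\gtrsim n^{4/11}$, and the optimal estimator needs $D\gtrsim n^{2/11}$. For $d=1$ and $\beta\le1/2$, no estimator attains the oracle rate for any $D$.

We do not treat the observation density, which is the secondary target of [1].

## 3. Preliminaries

For matrices, $\|\cdot\|$ is the operator norm and $\mu_k$ is the $k$th largest eigenvalue.

If $\xi_1,\dots,\xi_m$ are i.i.d. centered random elements of a real Hilbert space, expanding the fourth power gives
$$\mathbb E\Big\|\frac1m\sum_i\xi_i\Big\|^4\le\frac3{m^2}\,\mathbb E\|\xi_1\|^4. \tag{1}$$
Let $\Omega=\Lambda\Lambda^\top+\Sigma$, and let $S$ be the average of $Y_iY_i^\top$ over $m\asymp n$ observations. Since $\mathbb E|Y|^8\lesssim D^4$, (1) shows that
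$$\varepsilon:=\|S-\Omega\|_F/D\quad\text{satisfies}\quad\mathbb E\varepsilon^4\lesssim n^{-2}. \tag{2}$$

For $y\in[0,1]$ define
$$\omega(y)=\{y\log(e/y)\}^\beta\quad(\beta\le1),\qquad\omega(y)=y\quad(\beta>1),$$
and set $\omega(y)=1$ for $y>1$. This function is nondecreasing, concave and subadditive. It satisfies
$$\omega(1/n)\lesssim(\log n/n)^\beta+1/n,\qquad\omega(D^{-2})\lesssim D^{-(\beta\wedge2)}. \tag{3}$$

**Lemma 4 (small linear distortions).** *If $g\in\mathcal G^+$ and $\|A-I\|\le\delta\le1/2$, then $\|g_A-g\|_2^2\lesssim\omega(\delta^2)$.*

*Proof.* Let $f$ be a Schwartz function and $A_s=I+s(A-I)$. Then
$$\partial_sf_{A_s}=-\operatorname{div}\big((A-I)A_s^{-1}x\,f_{A_s}\big).$$
Integrating over $s\in[0,1]$ and changing variables gives
$$\|f_A-f\|_2\lesssim\delta\big(\|f\|_2+\||x|\nabla f\|_2\big).$$

Let $k$ be a smooth even probability density supported in the unit ball. Then $|1-\mathcal Fk(t)|\lesssim1\wedge|t|^2$ and $|\mathcal Fk(t)|\lesssim(1+|t|)^{-1}$. For $h\le1$, put $k_h=h^{-d}k(\cdot/h)$ and $f^h=k_h*g$, which is a Schwartz function. Write $\beta'=\beta\wedge2$. Plancherel's identity gives $\|f^h-g\|_2\lesssim h^{\beta'}$, so
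$$\|g_A-g\|_2\lesssim h^{\beta'}+\delta\big(1+\||x|\nabla f^h\|_2\big). \tag{4}$$

Let $r_h=C_1\sqrt{\log(e/h)}$ with $C_1$ large. Since $\nabla f^h=\mathbb E\nabla k_h(\cdot-\eta)$, Minkowski's inequality gives
$$\big\||x|\nabla f^h\,1_{|x|>r_h}\big\|_2\le\|\nabla k_h\|_2\,\mathbb E\big[(1+|\eta|)1_{|\eta|>r_h-1}\big]\lesssim h^{-1-d/2}e^{-ar_h^2/8}\lesssim h. \tag{5}$$

Suppose $\beta\le1$. Plancherel's identity gives $\|\nabla f^h\|_2\lesssim h^{\beta-1}$. By (5), the right side of (4) is $O(h^\beta+\delta r_hh^{\beta-1})$. Take $h=\delta\sqrt{\log(e/\delta^2)}$. Then $\delta r_h\lesssim h$, and the bound is $O(h^\beta)=O(\omega(\delta^2)^{1/2})$.

Suppose $\beta>1$. We have $|t|\,|\mathcal Fk(ht)-\mathcal Fk(ht/2)|\lesssim h^{\beta'-1}|t|^{\beta'}$. Together with (5), this gives
$$\||x|\nabla(f^h-f^{h/2})\|_2\lesssim r_{h/2}h^{\beta'-1}+h .$$
The right side is summable over $h=2^{-j}$, and $\||x|\nabla f^1\|_2\lesssim1$. So $\||x|\nabla f^h\|_2$ is bounded along this sequence. Letting $j\to\infty$ in (4) gives the bound $O(\delta)$. ∎

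## 4. Proof of Theorem 2

We compare the sample scores with the *population principal component scores*, which are exactly i.i.d. After one common linear map, the mean squared difference is only $O((nD)^{-1}+n^{-2})$. Lemma 4 then controls the effect of that map.

**Step 1: population scores.** We have $\mu_d(\Omega)\ge D/\kappa$ and $\mu_{d+1}(\Omega)\le\kappa$. Let $V_0$ and the diagonal matrix $J_0$ contain the top $d$ eigenvectors and eigenvalues of $\Omega$. For an orthogonal matrix $Q$, put
$$W_0=V_0J_0^{-1/2}Q,\qquad B=W_0^\top\Lambda,\qquad\Gamma_0=W_0^\top\Sigma W_0 .$$
Then $\|W_0\|^2\le\kappa/D$, $\|\Gamma_0\|\le\kappa^2/D$ and $BB^\top=I-\Gamma_0$. By polar decomposition, we may choose $Q$ so that $B=(I-\Gamma_0)^{1/2}$. In particular $\|B-I\|\lesssim1/D$.

The vectors
$$Z_i=W_0^\top Y_i=B\eta_i+W_0^\top\epsilon_i$$
are i.i.d. with covariance $I$, and their moments of each order are uniformly bounded. Let $f$ be their density.

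**Step 2: comparison with the sample scores.** Define $S$ and $\varepsilon$ using all $n$ observations. Let $\mathbf E$ be the noise matrix, with rows $\epsilon_i^\top$. For a small constant $c_0$, define
$$\mathcal E=\{\varepsilon\le c_0,\ \|\mathbf E\|\le\sqrt\kappa\,(2\sqrt n+\sqrt D)\}.$$
A standard Gaussian $n\times D$ matrix has norm above $\sqrt n+\sqrt D+t$ with probability at most $e^{-t^2/2}$ [7]. With (2), this gives $\mathbb P(\mathcal E^c)\lesssim n^{-2}$. The loss is always $O(h^{-d})$, so $\mathcal E^c$ contributes $O(1/(nh^d))$. We now work on $\mathcal E$.

Let $V$ and $J$ contain the top $d$ eigenvectors and eigenvalues of $S$. Then $\hat\eta_i=\hat W^\top Y_i$ with $\hat W=VJ^{-1/2}$, and $\mu_d(S)\ge D/(2\kappa)$. Put $P^\perp=I-V_0V_0^\top$. From $SV=VJ$ we get
$$P^\perp VJ=(\Omega P^\perp)P^\perp V+P^\perp(S-\Omega)V .$$
Hence $\frac D{2\kappa}\|P^\perp V\|\le\kappa\|P^\perp V\|+D\varepsilon$. This gives the Davis–Kahan type bound $\|P^\perp V\|\lesssim\varepsilon$.

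Let $\Pi=I-W_0B^{-1}\Lambda^\top$. Then $\|\Pi\|\lesssim1$, $\Lambda^\top\Pi=0$ and $\Pi W_0=0$. The last identity implies $\Pi=\Pi P^\perp$. Define
$$A=\hat W^\top\Lambda B^{-1},\qquad G=\Pi\hat W .$$
Then $\hat W=W_0A^\top+G$, $G^\top\Lambda=0$ and $\|G\|\lesssim\varepsilon/\sqrt D$. Therefore
$$\hat\eta_i=AZ_i+G^\top\epsilon_i,\qquad r^2:=\frac1n\sum_i|G^\top\epsilon_i|^2\le\frac dn\|\mathbf E\|^2\|G\|^2\lesssim\varepsilon^2\Big(\frac1D+\frac1n\Big). \tag{6}$$

We have $n^{-1}\sum_i\hat\eta_i\hat\eta_i^\top=I$ and
$$\Big\|n^{-1}\sum_iZ_iZ_i^\top-I\Big\|=\|W_0^\top(S-\Omega)W_0\|\le\kappa\varepsilon.$$
Take the inner product of the identity in (6) with a unit vector $z$, and then the root mean square over $i$. Since $r\lesssim\varepsilon$, this gives $|A^\top z|=1+O(\varepsilon)$. Thus $A=RA'$, where $R$ is orthogonal, $A'$ is symmetric and $\|A'-I\|\lesssim\varepsilon$.

As $K$ is radial, $\hat g_h(Rx)=n^{-1}\sum_iK_h(x-R^\top\hat\eta_i)$. Put $\bar g(x)=n^{-1}\sum_iK_h(x-A'Z_i)$. Then
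$$d_{\mathcal O}(\hat g_h,g)\le\|\hat g_h(R\,\cdot)-\bar g\|_2+\|\bar g-K_h*f_{A'}\|_2+\|K_h*f_{A'}-g\|_2. \tag{7}$$
The first term is at most $r\|\nabla K_h\|_2$. By (2) and (6), its expected square on $\mathcal E$ is at most of order
$$\frac1{nh^{d+2}}\Big(\frac1D+\frac1n\Big).$$

**Step 3: the second term of (7).** Let $\xi(t)=n^{-1}\sum_je^{it\cdot Z_j}-\mathcal Ff(t)$. The squared term equals
$$(2\pi)^{-d}\int|\mathcal FK(ht)|^2|\xi(A't)|^2dt .$$
To handle the dependence between $A'$ and $\xi$, define
$$\Xi(t)=\sup_s\frac{|\xi(t+s)|}{(1+|s|^2)^{1/2}},\qquad q=d+3 .$$
The Marcinkiewicz–Zygmund inequality gives $\mathbb E(|\xi(s)|^q+|\nabla\xi(s)|^q)\lesssim n^{-q/2}$, uniformly in $s$. The Sobolev embedding $W^{1,q}(\mathbb R^d)\subset L^\infty$ then gives
$$\mathbb E\,\Xi(t)^q\lesssim n^{-q/2}\int(1+|s|^2)^{-q/2}ds\lesssim n^{-q/2}.$$
On $\mathcal E$ we have $|\xi(A't)|^2\lesssim(1+\varepsilon^2|t|^2)\,\Xi(t)^2$. By Cauchy–Schwarz and (2), the expectation of this bound is $O(n^{-1}+|t|^2n^{-2})$. So the second term contributes at most of order
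$$\frac1{nh^d}+\frac1{n^2h^{d+2}} .$$

**Step 4: the third term of (7).** We have $f_{A'}=g_{A'B}*\gamma$, where $\gamma$ is a centered Gaussian density with covariance of norm $O(1/D)$. The term is at most
$$\|K_h*g-g\|_2+\|K\|_1\big(\|g_{A'B}-g\|_2+\|g*\gamma-g\|_2\big).$$
The first norm has square $O(h^{2\beta})$. The last has square $O(D^{-(\beta\wedge2)})$, because $|1-\mathcal F\gamma(t)|\lesssim1\wedge(|t|^2/D)$.

For the middle norm, note that $\|A'B-I\|\lesssim\varepsilon+1/D$. Lemma 4, Jensen's inequality and (2) bound its expected square on $\mathcal E$ by $C\{\omega(1/n)+\omega(D^{-2})\}$. Applying (3) completes the proof. ∎

## 5. The upper bound in Theorem 1

We split the coordinates into three blocks, giving three measurements of $\eta$ with independent noises. Their cross-covariances identify the noise covariance, as in Anderson and Rubin [8]. We then deconvolve, choosing the frequency cutoff by penalization in the manner of [9]. The key estimate is (9) below: the noise covariance has size $1/D$ and is estimated with error $1/(D\sqrt n)$.

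### 5.1 The estimator

Split the sample into two parts of size $m=\lfloor n/2\rfloor$.

1. Compute $S$ from the first part. Draw $\lceil2\log_2n\rceil$ independent partitions of the coordinates into three blocks, assigning each coordinate uniformly and independently. Let $S_k$ be the principal submatrix of $S$ for block $k$. Keep the partition maximizing $\min_k\mu_d(S_k)$, with $\mu_d=0$ for blocks of fewer than $d$ coordinates. Let $V_k$ contain the top $d$ eigenvectors of $S_k$.

2. For each observation in the second part, let $X^{k}=D^{-1/2}V_k^\top Y^{k}$, where $Y^k$ is its $k$th block. Let $\hat C_{kl}$ be the sample average of $X^k(X^l)^\top$. With $\operatorname{sym}M=(M+M^\top)/2$, set
$$\hat H=\operatorname{sym}(\hat C_{13}\hat C_{23}^{-1}\hat C_{21}),\qquad\hat\Gamma=\hat C_{11}-\hat H .$$

3. Let $\hat\varphi$ be the empirical characteristic function of $X^1$, and let $\hat\psi(t)=\hat\varphi(t)e^{t^\top\hat\Gamma t/2}$. Let $b_T$ be the volume of $\{|t|\le T\}$, and put
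$$w_T=e^{2\kappa T^2/D},\qquad\operatorname{pen}(T)=3b_Tw_T^2/m,\qquad\mathcal T=\{2^j:\ j\ge0,\ 2^{jd}\le n\}.$$
Choose $\hat T\in\mathcal T$ to minimize $3\operatorname{pen}(T)-\int_{|t|\le T}|\hat\psi|^2$. Define $\hat f$ by $\mathcal F\hat f=\hat\psi\,1_{|t|\le\hat T}$.

4. Let $\tilde g=\hat f_{\hat H^{-1/2}}$. Output $\hat g=\tilde g$ if all steps are well defined and $\|\tilde g\|_2^2\le n$. Otherwise output $\hat g=0$.

Trying all partitions in step 1 gives a nonrandomized estimator with the same guarantee.

The loss is always $O(n)$. Events of probability $O(n^{-2})$ therefore contribute $O(1/n)$, and we may discard them. The truncation in step 4 cannot increase the loss: if $\|\tilde g\|_2^2>n\ge4\|g\|_2^2$, then $d_{\mathcal O}(\tilde g,g)\ge\|g\|_2=d_{\mathcal O}(0,g)$.

### 5.2 The selected blocks are informative

Let $z_j=(\Lambda^\top\Lambda)^{-1/2}\lambda_j$. Then $\sum_jz_jz_j^\top=I$ and $|z_j|^2\le\kappa\ell/D\le1/(48d)$. For one random partition,
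$$\mathbb E\sum_{k=1}^3\Big\|\sum_{j\in\text{block }k}z_jz_j^\top-\frac I3\Big\|_F^2=\frac23\sum_j|z_j|^4\le\frac1{72}.$$
With probability at least $1/2$, all three norms are at most $1/6$. In that case the block loading matrices satisfy $\Lambda_k^\top\Lambda_k\succeq\frac D{6\kappa}I$.

Outside an event of probability $O(n^{-2})$, some drawn partition has this property and $\varepsilon\le1/(48\kappa)$. Weyl's inequality then shows that the selected partition has $\min_k\mu_d(S_k)\ge7D/(48\kappa)$. For that partition and $D\ge16\kappa^2$,
$$V_k^\top\Lambda_k\Lambda_k^\top V_k\succeq\Big(\frac{7D}{48\kappa}-\frac D{48\kappa}-\kappa\Big)I\succeq\frac D{16\kappa}I .$$

From now on we condition on such an outcome of step 1. Then
$$X^k=A_k\eta+e_k,\qquad e_k\sim N(0,\Gamma_k),\qquad\|\Gamma_k\|\le\kappa/D,$$
where $\eta,e_1,e_2,e_3$ are independent. The singular values of each $A_k$ lie in $[(16\kappa)^{-1/2},\kappa^{1/2}]$.

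### 5.3 Estimating the noise covariance

The vectors
$$u=X^1-A_1A_2^{-1}X^2=e_1-A_1A_2^{-1}e_2,\qquad v=X^1-A_1A_3^{-1}X^3=e_1-A_1A_3^{-1}e_3$$
contain only noise. They satisfy
$$\mathbb Euv^\top=\Gamma_1,\qquad \mathbb Eu(X^3)^\top=0,\qquad \mathbb EX^2v^\top=0.$$
Write $\hat C_{uv},\hat C_{u3},\hat C_{2v}$ for the corresponding sample averages. Multiplying out verifies the identity
$$\hat C_{11}-\hat C_{13}\hat C_{23}^{-1}\hat C_{21}=\hat C_{uv}-\hat C_{u3}\hat C_{23}^{-1}\hat C_{2v}. \tag{8}$$

Define
$$\Delta=\|\hat C_{11}-A_1A_1^\top-\Gamma_1\|+\|\hat C_{23}-A_2A_3^\top\|+\sqrt D\,\|\hat C_{u3}\|+\sqrt D\,\|\hat C_{2v}\|+D\|\hat C_{uv}-\Gamma_1\| .$$
The vectors $X^k$, $\sqrt Du$ and $\sqrt Dv$ have bounded eighth moments, so (1) gives $\mathbb E\Delta^4\lesssim n^{-2}$. We may therefore work on the event $\{\Delta\le c_0\}$, for a small constant $c_0\le1/(32\kappa)$. On this event $\|\hat C_{23}^{-1}\|\le32\kappa$, and (8) gives
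$$D\|\hat\Gamma-\Gamma_1\|\le2\Delta,\qquad\|\hat H-A_1A_1^\top\|\le3\Delta. \tag{9}$$

### 5.4 Deconvolution error at each cutoff

Let $\psi=\mathcal Fg_{A_1}$ and $\varphi(t)=\mathbb E\hat\varphi(t)=\psi(t)e^{-t^\top\Gamma_1t/2}$. Then $\|\varphi\|_2\le\|\psi\|_2\lesssim1$, and
$$\hat\psi-\psi=e^{t^\top\hat\Gamma t/2}(\hat\varphi-\varphi)+\psi\cdot\big(e^{t^\top(\hat\Gamma-\Gamma_1)t/2}-1\big).$$
Let $|t|\le T$ and $y=\kappa T^2/D$. By (9), $e^{t^\top\hat\Gamma t}\le w_T$. The square of the last bracket is at most $\Delta^2y^2e^y\le\Delta^2w_T$. Hence
$$\operatorname{err}(T):=\int_{|t|\le T}|\hat\psi-\psi|^2\le2w_T\big(Q_T+\Delta^2\|\psi\|_2^2\big),\qquad Q_T:=\int_{|t|\le T}|\hat\varphi-\varphi|^2 .$$

We have $\mathbb EQ_T\le b_T/m$. Write $Q_T$ as a double sum over observations. The diagonal terms and the terms for distinct unordered pairs are all uncorrelated. So for $T\in\mathcal T$,
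$$\operatorname{Var}Q_T\le\frac{16b_T^2}{m^3}+\frac2{m^2}\iint_{|s|,|t|\le T}|\varphi(t-s)-\varphi(t)\overline{\varphi(s)}|^2\,ds\,dt\le\frac{16b_T^2}{m^3}+\frac{8b_T\|\varphi\|_2^2}{m^2}\lesssim\frac{b_T}{m^2}.$$

Put $\xi_T=2(Q_T-\mathbb EQ_T)+2\Delta^2\|\psi\|_2^2$, so that $\mathbb E\xi_T^2\lesssim b_T/m^2$. We have $\operatorname{err}(T)\le w_T(2b_T/m+\xi_T)$ and $w_T\xi_T\le w_T^2b_T/m+m\xi_T^2/(4b_T)$. Therefore, simultaneously for all $T\in\mathcal T$,
$$\operatorname{err}(T)\le\operatorname{pen}(T)+\zeta,\qquad\zeta:=\sum_{T\in\mathcal T}\frac{m\xi_T^2}{4b_T},\qquad\mathbb E\zeta\lesssim\frac{\log n}n. \tag{10}$$

### 5.5 The selected cutoff

Let $\operatorname{bias}(T)=\int_{|t|>T}|\psi|^2\lesssim T^{-2\beta}$. Then
$$(2\pi)^d\|\hat f-g_{A_1}\|_2^2=\operatorname{err}(\hat T)+\operatorname{bias}(\hat T).$$
Fix $T\in\mathcal T$. We use the minimizing property of $\hat T$ and (10).

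* If $\hat T\le T$, then $\int_{\hat T<|t|\le T}|\hat\psi|^2\le3\operatorname{pen}(T)$. Thus $\operatorname{bias}(\hat T)\le\operatorname{bias}(T)+6\operatorname{pen}(T)+2\operatorname{err}(T)$. Also $\operatorname{err}(\hat T)\le\operatorname{err}(T)$.
* If $\hat T>T$, then $3\operatorname{pen}(\hat T)\le3\operatorname{pen}(T)+2\operatorname{bias}(T)+2\operatorname{err}(\hat T)$. Thus $\operatorname{pen}(\hat T)\le3\operatorname{pen}(T)+2\operatorname{bias}(T)+2\zeta$. Also $\operatorname{bias}(\hat T)\le\operatorname{bias}(T)$.

In both cases,
$$\|\hat f-g_{A_1}\|_2^2\lesssim T^{-2\beta}+\operatorname{pen}(T)+\zeta. \tag{11}$$

Put $x=N/D$ and $p=\beta+d/2$, so that $N^p=n$ and $p>1/2$. We use the elementary bounds
$$\frac1{1+x}\le\frac\tau N=\frac{\log(1+x)}x\le\frac1{\sqrt{1+x}},\qquad\tau\ge\log(1+N). \tag{12}$$
Let $T$ be the largest power of $2$ with $T^2\le\tau/(16\kappa)$. For large $n$, (12) shows that $T\in\mathcal T$. Also $T^2\asymp\tau$ and $w_T^2\le(1+x)^{1/4}$. Hence
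$$\operatorname{pen}(T)\lesssim\frac{\tau^{d/2}(1+x)^{1/4}}n=\tau^{-\beta}\Big(\frac\tau N\Big)^p(1+x)^{1/4}\le\tau^{-\beta}.$$
So the right side of (11) has expectation $O(\tau^{-\beta}+\log n/n)$.

### 5.6 Standardization

By (9), $M=\hat H^{-1/2}A_1$ satisfies $\|MM^\top-I\|\lesssim\Delta$. Hence $M=RM'$, with $R$ orthogonal and $\|M'-I\|\lesssim\Delta$. By Lemma 4,
$$d_{\mathcal O}^2(\tilde g,g)\le2\|\tilde g-g_M\|_2^2+2\|g_M-g_R\|_2^2\lesssim\|\hat f-g_{A_1}\|_2^2+\omega(\Delta^2).$$
Jensen's inequality and (3) now bound the risk by a constant times
$$\tau^{-\beta}+(\log n/n)^\beta+\log n/n.$$
The last term is $O(N^{-\beta})=O(\tau^{-\beta})$. ∎

## 6. Lower bounds

We use two standard testing bounds [10, Chapter 2]. In both, $P_j$ is the law of the available data under a parameter with latent density $g_j$.

* **Two points.** The minimax risk is at least $\frac1{16}d_{\mathcal O}^2(g_0,g_1)\,e^{-\mathrm{KL}(P_1,P_0)}$.
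* **Fano.** Suppose $g_1,\dots,g_J$ are $\varrho$-separated in $d_{\mathcal O}$, and $\max_j\mathrm{KL}(P_j,P_*)+\log2\le\frac12\log J$ for some law $P_*$. Then the minimax risk is at least $\varrho^2/8$.

Let $q=\lfloor D/(2d)\rfloor$. Split the first $dq$ coordinates into $d$ groups of size $q$. Let the columns of $U\in\mathbb R^{D\times d}$ be the normalized indicators of these groups. Then $U^\top U=I$. For large $D$, the squared row norms of $\sqrt{D+1}\,U$ are at most $3d$.

Write $\gamma_s$ for the $N(0,sI_d)$ density, and put $L'=(L-\|\phi\|_{H^\beta})/2$.

### 6.1 Perturbations at frequency $T$

For a large integer $T$, let $\mathcal K=\{T+1,\dots,2T\}^d$ and $M=T^d$. For $\theta\in\{\pm1\}^{\mathcal K}$ and a small constant $\alpha>0$, define
$$F_\theta(x)=M^{-1/2}\sum_{k\in\mathcal K}\theta_k\cos(k\cdot x),\qquad u_\theta=\alpha T^{-\beta-3}\,\partial_1^3\big(e^{-|x|^2}F_\theta\big),\qquad g^\theta=\phi+u_\theta .$$
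The third derivative makes all moments of $u_\theta$ of order at most two vanish.

**Lemma 5.** *There are constants $\alpha$ and $T_0$ such that the following hold for $T\ge T_0$.*

*(a) $\|u_\theta\|_2\asymp T^{-\beta}$ and $\|u_\theta\|_{H^\beta}\le L'$. Also $\|u_\theta-u_{\theta'}\|_2^2\asymp T^{-2\beta}\operatorname{Ham}(\theta,\theta')/M$, where $\operatorname{Ham}$ is Hamming distance.*

*(b) $g^\theta\in\mathcal G^-$ for all $\theta$ in a set $\mathcal V$ with $|\mathcal V|\ge2^{M-1}$.*

*(c) $\chi^2(g^\theta*\gamma_{1/D},\,\phi*\gamma_{1/D})\lesssim T^{-2\beta}e^{-T^2/(2D)}$ for $\theta\in\mathcal V$.*

*Proof.* Let $F=\sum_{k\in\mathcal K}c_k\cos(k\cdot x)$. The periodization of a Gaussian is bounded above and below. So for each fixed $b>0$ and multi-index $\nu$, orthogonality on the torus gives
$$\int e^{-b|x|^2}(\partial^\nu F)^2dx\asymp T^{2|\nu|}\sum_kc_k^2. \tag{13}$$

(a) By Leibniz's rule and (13), for each fixed $\nu$ and large $T$,
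$$\|\partial^\nu(e^{-|x|^2}F)\|_2^2\asymp T^{2|\nu|}\sum_kc_k^2 .$$
Indeed, the term with all derivatives on $F$ dominates the others by a factor of order $T$. This gives both $L^2$ statements. It also gives $\|u_\theta\|_{H^j}\lesssim\alpha T^{j-\beta}$ for $j=0$ and $j=\lceil\beta\rceil$. Hölder's inequality in the Fourier domain then yields $\|u_\theta\|_{H^\beta}\lesssim\alpha$, which is at most $L'$ for small $\alpha$.

(b) We use the Salem–Zygmund argument. Let $\theta$ be uniform. For $j\le3$, the value $T^{-j}\partial_1^jF_\theta(x)$ is a Rademacher sum with variance at most $64$. As a function of $x$, it is periodic and $O(T^{1+d/2})$-Lipschitz. Apply Hoeffding's inequality and a union bound on a grid of $T^{O(1)}$ points. With probability at least $1/2$,
$$\max_{j\le3}T^{-j}\|\partial_1^jF_\theta\|_\infty\lesssim\sqrt{\log T}.$$
Let $\mathcal V$ be this event. Since $|\partial_1^je^{-|x|^2}|\lesssim\phi$, on $\mathcal V$ we have $|u_\theta|\le CT^{-\beta}\sqrt{\log T}\,\phi\le\phi/2$. With (a) and the vanishing moments, this proves (b).

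(c) Let $s=1/D$ and $\rho=(1+2s)^{-1}\in[1/2,1]$. Completing the square gives
$$\big(e^{-|\cdot|^2+ik\cdot}*\gamma_s\big)(x)=\rho^{d/2}\exp\{\rho(-|x|^2+ik\cdot x-s|k|^2/2)\}.$$
Hence
$$u_\theta*\gamma_s=\alpha T^{-\beta-3}\rho^{d/2}\,\partial_1^3\big(e^{-\rho|x|^2}F(\rho x)\big),$$
where $F$ has coefficients $c_k=M^{-1/2}\theta_ke^{-\rho s|k|^2/2}$. These satisfy $\sum_kc_k^2\le e^{-T^2/(2D)}$.

Now $1/(\phi*\gamma_s)\lesssim e^{|x|^2/2}$, and $|\partial_1^je^{-\rho|x|^2}|^2e^{|x|^2/2}\lesssim e^{-|\rho x|^2/4}$ for $j\le3$. Leibniz's rule, the substitution $y=\rho x$ and (13) give
$$\int\frac{(u_\theta*\gamma_s)^2}{\phi*\gamma_s}\lesssim T^{-2\beta}e^{-T^2/(2D)}.\qquad∎$$

### 6.2 The bound $\tau^{-\beta}$

**A packing modulo rotations.** A Hamming ball of radius $M/4$ has at most $2^Me^{-M/8}$ points. Greedy selection gives $\mathcal V_1\subset\mathcal V$ with $|\mathcal V_1|\ge e^{M/8}/2$ and pairwise Hamming distances above $M/4$. By Lemma 5(a), the corresponding densities are $4\varrho$-separated in $L^2$, where $\varrho=cT^{-\beta}$.

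We pass to the quotient by a net argument, as in [1]. By Lemma 4, there is a set $\mathcal N\subset\mathcal O(d)$ of size $T^{O(1)}$ with the following property: each $R\in\mathcal O(d)$ has some $R'\in\mathcal N$ such that $\|g_R-g_{R'}\|_2\le\varrho$ for all $g\in\mathcal G^+$.

If $d_{\mathcal O}(g^\theta,g^{\theta'})<\varrho$, then $\|g^\theta-(g^{\theta'})_{R'}\|_2<2\varrho$ for some $R'\in\mathcal N$. For given $\theta$ and $R'$, at most one $\theta'\in\mathcal V_1$ satisfies this inequality. A second greedy selection therefore gives $\mathcal V_2\subset\mathcal V_1$ whose densities are $\varrho$-separated in $d_{\mathcal O}$, with
$$\log|\mathcal V_2|\ge\log(|\mathcal V_1|/|\mathcal N|)\ge M/16$$
for large $T$.

**Information bound.** Take $\Lambda=\sqrt DU$ and $\Sigma=I$. Then $D^{-1/2}U^\top Y$ has density $g*\gamma_{1/D}$. The component of $Y$ orthogonal to the columns of $U$ is independent noise.

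Let $P_*$ be the law of the data when $g=\phi$. Take $T=\lceil\sqrt{C_*\tau}\,\rceil$ for a constant $C_*\ge2p$, with $p$ and $x$ as in (12). By (12), $T$ is large when $n$ is large. By Lemma 5(c), the inequality $\mathrm{KL}\le\chi^2$, and (12),
$$\frac{\mathrm{KL}(P_\theta,P_*)}M\lesssim nT^{-2p}e^{-T^2/(2D)}\le C_*^{-p}\Big(\frac N\tau\Big)^p(1+x)^{-C_*/2}\le C_*^{-p}.$$
Choose $C_*$ so that the left side is at most $1/64$. Fano's bound gives $\mathfrak R(\ell)\gtrsim T^{-2\beta}\asymp\tau^{-\beta}$ for every $\ell\ge3d$.

### 6.3 The bound $(\log n/n)^\beta$

If $2\beta+d>2$, then $(\log n/n)^\beta\lesssim N^{-\beta}\le\tau^{-\beta}$, and Section 6.2 suffices. So assume $d=1$ and $\beta\le1/2$.

The data cannot reliably detect a relative change of $n^{-1/2}$ in the scale of the factor. Such a change moves features at distance $\sqrt{\log n}$ from the origin by $\sqrt{\log n/n}$. We place bumps of that width at that distance. Put
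$$\lambda=1+n^{-1/2},\qquad x_0=\sqrt{(\beta/18)\log n},\qquad h=x_0/\sqrt n .$$
Let $\Psi$ be the third derivative of a nonzero function in $C_c^\infty((0,1))$. Define
$$u(x)=\alpha h^\beta\sum_{0\le k<\lfloor1/(3h)\rfloor}\Psi\Big(\frac{x-x_0-3kh}h\Big),\qquad u_\lambda(x)=\lambda^{-1}u(x/\lambda),$$
and set $g_0=\phi+u$ and $g_1=\phi+u_\lambda$.

**Both densities lie in $\mathcal G^-$.** The moments of $u$ and $u_\lambda$ of order at most two vanish. We have $\|u\|_2\asymp\alpha h^\beta$ and $\|u'\|_2\lesssim\alpha h^{\beta-1}$, and likewise for $u_\lambda$. By interpolation, both $H^\beta$ norms are at most $L'$ for small $\alpha$.

For large $n$, both perturbations are supported in $[x_0,3x_0]$. On this interval $\phi\ge(2\pi)^{-1/2}n^{-\beta/4}$. The perturbations have height $O(h^\beta)=o(n^{-\beta/4})$, so they are bounded in absolute value by $\phi/2$.

**Separation.** On the support of $u$ we have $x\in[x_0,2x_0]$, so $\lambda x-x\in[h,2h]$. The dilation therefore moves each bump into the gap that follows it. Thus $u$ and $u_\lambda$ have disjoint supports, as do $u$ and $u_\lambda(-\,\cdot)$. Since $\phi$ is even,
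$$d_{\mathcal O}^2(g_0,g_1)\ge\|u\|_2^2\asymp(\log n/n)^\beta .$$

**Information bound.** Compare the parameters $(g_0,\sqrt DU,I)$ and $(g_1,\lambda^{-1}\sqrt DU,I)$. Under both, $Y=\sqrt DU\eta'+\epsilon$. The density of $\eta'$ is $\phi+u$ under the first and $\gamma_{\lambda^{-2}}+u$ under the second. The perturbation cancels in the difference, so data processing gives
$$\mathrm{KL}(P_1,P_0)\le n\int\frac{(\gamma_{\lambda^{-2}}-\phi)^2}{\phi/2}=2n\Big[\{1-(1-\lambda^{-2})^2\}^{-1/2}-1\Big]\lesssim1 .$$
The two-point bound gives $\mathfrak R(\ell)\gtrsim(\log n/n)^\beta$ for every $\ell\ge3d$. This completes the proof of Theorem 1. ∎

### 6.4 Proof of Theorem 3

The upper bounds follow from Theorem 2, since the scores $\hat\eta_i$ are computed from eigenvectors of $\mathbf Y\mathbf Y^\top$. Sections 6.2 and 6.3 give the lower bounds $N^{-\beta}$ and $(\log n/n)^\beta$. It remains to prove the lower bound $D^{-(\beta\wedge2)}$.

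**Two densities.** Let $s=1/D$, and let $T$ be an integer with $T_1\le T\le\sqrt D$, where $T_1\ge T_0$ is a large constant. Pick $\theta\in\mathcal V$, and put $u=u_\theta$ and $g_0=\phi+u$.

Let $g_1$ be the density of $(\eta+\sqrt sZ)/\sqrt{1+s}$, where $\eta\sim g_0$ and $Z\sim\phi$ are independent. This Markov operation fixes $\phi$. So $g_1=\phi+\tilde u$ is standardized and lies between $\phi/2$ and $3\phi/2$, where
$$\tilde u=(u*\gamma_s)_{(1+s)^{-1/2}I}.$$
For large $D$ we have $\|\tilde u\|_{H^\beta}\le2\|u\|_{H^\beta}\le2L'$. Hence $g_1\in\mathcal G^-$.

**Separation.** By (13) and Lemma 5(a), $u=\partial_1^3v$ for a function $v$ with $\|v\|_2\lesssim T^{-3}\|u\|_2$. So there is a constant $c_1\in(0,1]$ such that at least half of $\int|\mathcal Fu|^2$ comes from $|t|\ge c_1T$. Choose $T_1$ with $c_1^2T_1^2\ge4d$. Using $sT^2\le1$ and $(1+e^{-y})/2\le e^{-y/4}$ on $[0,1]$, we get
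$$\|\tilde u\|_2^2\le(1+s)^{d/2}\,\frac{1+e^{-c_1^2sT^2}}2\,\|u\|_2^2\le e^{-c_1^2sT^2/8}\|u\|_2^2 .$$
Since $\phi$ is rotation invariant,
$$d_{\mathcal O}(g_0,g_1)\ge\|u\|_2-\|\tilde u\|_2\gtrsim T^{2-\beta}/D .$$
Take $T=\lfloor\sqrt D\rfloor$ if $\beta\le2$, and $T=T_1$ otherwise. Then $d_{\mathcal O}^2(g_0,g_1)\gtrsim D^{-(\beta\wedge2)}$.

**Identical Gram matrices.** Define $U'$ like $U$, but using the last $dq$ coordinates. Consider the following two parameters in $\Theta_{3d}$.

| | Density | Loadings | Noise variances |
|---|---|---|---|
| Model 0 | $g_0$ | $\sqrt D\,U$ | $2$ on the first $dq$ coordinates, $1$ elsewhere |
| Model 1 | $g_1$ | $\sqrt{D+1}\,U'$ | $2$ on the first $dq-d$ coordinates, $1$ elsewhere |

The vector $U^\top Y$ in Model 0 and the vector $U'^\top Y$ in Model 1 both have the law of $\sqrt D\eta+\sqrt2Z$, with $\eta\sim g_0$. In each model, the orthogonal component of $Y$ is an independent centered Gaussian vector. In both models its covariance has eigenvalue $2$ with multiplicity $dq-d$, and eigenvalue $1$ with multiplicity $D-dq$.

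The two laws of $Y$ therefore differ by a fixed orthogonal map of $\mathbb R^D$. So $\mathbf Y\mathbf Y^\top$ has the same law under both models. The two-point bound gives $\mathfrak R^{\rm Gram}(\ell)\gtrsim D^{-(\beta\wedge2)}$.

**Unrestricted rows.** Let $U''$ consist of the first $d$ standard basis vectors of $\mathbb R^D$. The parameters
$$\big(g_0,\ \sqrt D\,U'',\ \operatorname{diag}(2I_d,I_{D-d})\big)\qquad\text{and}\qquad\big(g_1,\ \sqrt{D+1}\,U'',\ I_D\big)$$
lie in $\Theta_\infty$ and give the same law of $Y$. Hence $\mathfrak R(\infty)\gtrsim D^{-(\beta\wedge2)}$. ∎
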